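\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\Z{{\bf Z}}
\def\Q{{\bf Q}}
\def\C{{\bf C}}
\def\P{{\bf P}}
\def\A{{\bf A}}
\def\O{{\mathcal O}}
\def\calE{{\mathcal E}}
\def\calV{{\mathcal V}}
\def\Pic{{\rm Pic}}
\def\Hess{{\rm Hess}}

\begin{document}

\title{Finiteness for K\"ahler threefolds with second Betti number two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Koll\'ar says that a closed manifold with second Betti number one carries only finitely many deformation types of K\"ahler structure. In real dimension six, this is known to fail when the second Betti number is large. We prove that finiteness holds for every simply connected closed 6-manifold with second Betti number two, with no assumption on the cubic form or on the Kodaira dimension (Corollary 0.2).

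In contrast to Koll\'ar's situation, the threefolds concerned need not form a bounded family. We show that boundedness fails only for three explicit types of Mori fibre space (Theorem 0.3), and for these we construct the required deformations.
\end{abstract}

\maketitle

\section*{Introduction}

Let $M$ be a closed smooth manifold. Two compact K\"ahler manifolds have the same \emph{deformation type} if they are joined by a chain of smooth proper families of K\"ahler manifolds over connected bases. A basic question is whether the K\"ahler structures on $M$ have only finitely many deformation types. In complex dimension two this is true, by work of Friedman and Morgan \cite{FM}. In complex dimension three it is false: the products of $\P^1$ with the Dolgachev surfaces are diffeomorphic, and have infinitely many deformation types. These examples are simply connected, with $b_2=11$.

On the other hand, Koll\'ar proved finiteness when $b_2(M)=1$ (\cite{KolFlips}, \S 4.2). There a generator of the second cohomology is ample, and the point is to bound its Hilbert polynomial. For $b_2=2$ the topology no longer provides an ample class, and the threefolds need not even be bounded, as one sees from the projectivizations of $\O(-a)\oplus\O\oplus\O(a)$ over $\P^1$.

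Several parts of the case $b_2=2$ are understood. Campana and Peternell studied threefolds with the topology of a primitive Fano threefold \cite{CP}. Wilson proved that simply connected Calabi--Yau threefolds with $b_2=2$ are bounded by their cubic form and second Chern class \cite{Wil}; for recent extensions to higher Picard number, see \cite{BI, BII}. Schreieder and Tasin proved finiteness for spin threefolds of general type with given Betti numbers \cite{ST}. The weaker question of Kotschick \cite{Kot}, whether the Chern numbers are bounded, has a positive answer for spin manifolds \cite{ST} and when the cubic form has non-zero discriminant \cite{CT, CC}.

In this paper we settle the case $b_2=2$ for simply connected threefolds. The invariants we use are the third Betti number and the two forms $D\mapsto D^3$ and $D\mapsto p_1(X)\cdot D$ on $H^2(X,\Z)$, where $p_1$ is the first Pontryagin class.

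\begin{thm}
Simply connected compact K\"ahler threefolds $X$ with $b_2(X)=2$, and with given cubic form, linear form $p_1$ and third Betti number, have only finitely many deformation types.
\end{thm}

Rational Pontryagin classes are topological invariants, and so we obtain the following.

\begin{cor}
Let $M$ be a simply connected closed 6-manifold with $b_2(M)=2$. The compact K\"ahler threefolds homeomorphic to $M$ have only finitely many deformation types. In particular their Chern numbers take only finitely many values.
\end{cor}

We also determine how far these threefolds are from being bounded.

\begin{thm}
The threefolds in Theorem 0.1 form a bounded family, once we omit the $\P^1$-bundles over $\P^2$, the $\P^2$-bundles over $\P^1$ and the quadric surface fibrations over $\P^1$.
\end{thm}

All three exceptions are necessary (Remark 6.5). Wilson's theorem supplies the case where $K_X$ is trivial, and the case where $K_X$ is nef and big follows from \cite{Miy, MST}. Most of our work concerns fibre spaces. For Kodaira dimension one, we must bound the multiple fibres of a fibration by abelian surfaces; the multiplicities are precisely what the topology fails to see in the Dolgachev examples. For Mori fibre spaces, we must either bound the instability of certain direct image bundles or remove it by deformation. We make no claim here about manifolds with non-trivial fundamental group.

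\section{Preliminaries}

Throughout, $X$ is a threefold as in Theorem 0.1 and $K=K_X$. Since $b_2=2$, we have $h^{2,0}=0$. Thus $X$ is projective and $\Pic(X)=H^2(X,\Z)$. We identify this group with a fixed lattice $\Lambda\cong\Z^2$ carrying the given cubic and linear forms. A number is \emph{bounded} if its absolute value has a bound depending only on these forms and on $b_3$. A class in $\Lambda$ is \emph{known} if it lies in a finite set depending only on the same data.

The number $\chi=\chi(\O_X)=1-h^{3,0}$ is bounded. From $p_1=K^2-2c_2$ and the Riemann--Roch theorem we have
\begin{equation}\label{eq:basic}
K\cdot c_2=-24\chi,\qquad K^3-p_1\cdot K=-48\chi .
\end{equation}
Our use of the second equation on Mori fibre spaces follows \cite{ST}. If $K$ and $D$ are known, then $c_2\cdot D$ is bounded, and hence so is $\chi(\O_X(D))$.

The cubic form is non-zero, so any primitive class $L$ with $L^3=0$ is known. For each such $L$ we fix a class $H$ completing it to a basis of $\Lambda$. When $L$ is nef, we choose the sign of $H$ so that $H+jL$ is ample for $j\gg0$. Thus $H$ is also known.

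We shall repeatedly use the following results.

\smallskip
\noindent(A) Smooth projective threefolds having an ample divisor $A$ with $A^3$ and $K\cdot A^2$ bounded form a bounded family \cite{KM}. In particular they have finitely many deformation types. This applies if $K$ and some ample class are known.

\noindent(B) If $A$ is an ample divisor on a smooth projective threefold, then $K+rA$ is free for all $r\ge4$ \cite{EL}.

\noindent(C) A smooth projective threefold with $K$ nef has $K^3\le 3K\cdot c_2=-72\chi$ \cite{Miy}, and $K$ is semi-ample \cite{Kaw}.
\smallskip

By Mori's classification of extremal contractions (\cite{Mori}, Theorems 3.3 and 3.5), one of the following holds.

\smallskip
\noindent(1)\quad The class $K$ is nef.

\noindent(2)\quad There is an extremal contraction of a surface in $X$ to a point or a curve.

\noindent(3)\quad $X$ is a conic bundle over a smooth surface.

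\noindent(4)\quad $X$ is a del Pezzo fibration over a curve.
\smallskip

\noindent Any curve onto which $X$ maps is rational, since $b_1(X)=0$.

\section{Multiple fibres in Kodaira dimension one}

In this section $K$ is nef and $\kappa(X)=1$. Let $f:X\to\P^1$ be the Iitaka fibration, with general fibre $G$. We write
$$G=mL,\qquad K=kL,$$
with $L$ primitive and $m,k$ positive integers. The class $L$ is known, and our aim is to bound $m$ and $k$. The difficult case is when $G$ is an abelian surface, since at the outset we have no bound for the degree of a polarization on $G$. As in \cite{EFGMS}, we get round this by means of Zarhin's trick.

\begin{lem}
Let $A$ be an abelian surface over $\C(t)$, with good reduction away from at most eight points of $\P^1$. Up to conjugacy, there are only finitely many possibilities for its monodromy group in ${\rm GL}(4,\Z)$.
\end{lem}

\begin{proof}
The abelian variety $B=(A\times A^\vee)^4$ has a principal polarization over $\C(t)$ \cite{Zar}. Let $C\to\P^1$ be the Galois cover trivializing $B[3]$. Its degree is bounded and it has at most eight branch points. So the genus of $C$ and the number of points of bad reduction on $C$ are bounded. Over $C$ the reduction of $B$ is semistable, and the Arakelov inequality \cite{Fal} bounds the degree of its Hodge bundle. This is the degree, with respect to a fixed ample class, of the map from $C$ to the Satake compactification of the moduli space with level three structure.

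The pairs consisting of such a cover and such an equivariant map are therefore parametrized by a scheme of finite type. Stratify this scheme so that the lines, punctured at the points of bad reduction, form a topologically locally trivial family over each connected stratum. On each stratum the monodromy group $\Gamma_B\subset{\rm GL}(32,\Z)$ is constant up to conjugacy. So there are finitely many possibilities for $\Gamma_B$.

By the semisimplicity theorem \cite{Del}, the ring of matrices generated by $\Gamma_B$ is an order in a semisimple $\Q$-algebra. The first homology of $A$ is a direct summand of that of $B$, and so is a lattice of rank four over this order. By the Jordan--Zassenhaus theorem there are only finitely many such lattices up to isomorphism.
\end{proof}

\begin{lem}
Suppose that $G$ is an abelian surface, and that $H|_G$ has class $e\Theta$ with $\Theta$ an integral ample class and $e$ a positive integer. If a fibre of $f$ is divisible by $\mu$ as a divisor, then $\mu$ divides $1440\,e\,\Theta^2$.
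\end{lem}

\begin{proof}
The generic fibre $X_\eta$ is a torsor under an abelian surface $A$. For a geometric point $x$ of $X_\eta$, let $M_x$ be the pullback of $H$ under the isomorphism $a\mapsto x+a$, and put
$$\psi(x)=M_x\otimes[-1]^*M_x^{-1}\in A^\vee .$$
The map $\psi$ is Galois equivariant and satisfies $\psi(x+a)=\psi(x)+2e\,\phi_\Theta(a)$, where $\phi_\Theta:A\to A^\vee$ is the polarization. Hence $Z=\psi^{-1}(0)$ is a Galois stable torsor under $\ker(2e\phi_\Theta)$. This group is killed by $N=e\Theta^2$.

Let $t$ be a local coordinate at the given point of $\P^1$, and let $\sigma$ be the standard topological generator of the Galois group of $\C((t))$. It acts on $Z$ by an affine map whose linear part is induced by the local monodromy. The local monodromy is a quasi-unipotent element of ${\rm GL}(4,\Z)$, so its $120$th power $u$ satisfies $(u-1)^4=0$. For $z\in Z$, we have
$$\sigma^{120j}z-z=\sum_{i=1}^4\binom ji(u-1)^{i-1}(\sigma^{120}z-z).$$
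For $j=12N$ all four binomial coefficients are divisible by $N$. So $X_\eta$ has a point over $\C((t^{1/n}))$, where $n=1440N$. By properness this point extends over $\C[[t^{1/n}]]$. The fibre of $f$ pulls back with multiplicity $n$. As $X$ is smooth, the fibre is $\mu$ times a Cartier divisor, and so $\mu$ divides $n$.
\end{proof}

\begin{prop}
The integers $m$ and $k$ are bounded.
\end{prop}

\begin{proof}
The surface $G$ has numerically trivial canonical class, and its Euler number is $c_2(X)\cdot G$. If $G$ is a K3 or Enriques surface, then $m(c_2\cdot L)$ is $24$ or $12$, and $k(c_2\cdot L)=-24\chi$ by \eqref{eq:basic}. The result follows in this case.

Otherwise $c_2\cdot L=0$. Then $\chi=0$ and $h^0(K)=1$. It follows that $p_g(G)>0$, and so $G$ is an abelian surface.

Any component $S$ of a fibre satisfies $S\cdot G\cdot A=0$ for $A$ ample, and so its class is a multiple of $L$. Two distinct components $S,S'$ therefore have $S\cdot S'\cdot A=0$, and are disjoint. Thus every fibre has irreducible support. Write the multiple fibres as $m_iS_i$, and let $\mu$ be the least common multiple of the $m_i$ (with $\mu=1$ if there are none). The classes of vertical divisors form the group generated by $(m/\mu)L$.

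Let $j:U\to\P^1$ be the inclusion of the set of regular values of $f$. Let $V=R^1f_*\Z|_U$, with monodromy group $\Gamma$. By the decomposition theorem, $H^2(X,\Q)$ contains
$$H^2(\P^1,\Q)\oplus H^1(\P^1,j_*V_\Q)\oplus H^2(G,\Q)^\Gamma .$$
The first and last summands are non-zero. Since $b_2=2$, the middle summand vanishes and the last has rank one. If $T_P$ denotes the local monodromy at $P$, we deduce that
$$0\le\chi(\P^1,j_*V_\Q)=8-\sum_P{\rm rank}\,(T_P-1).$$
So at most eight of the $T_P$ are non-trivial. The abelian surface under which $X_\eta$ is a torsor has good reduction at all other points, and Lemma 2.1 leaves finitely many possibilities for $\Gamma$.

This has two consequences. Firstly, if $\Theta$ is the ample generator of $H^2(G,\Z)^\Gamma$, then $\Theta^2$ is bounded. Secondly, $H^1(G,\Q)^\Gamma=0$ by the invariant cycle theorem \cite{Del}, and so the group $H^1(G,\Q/\Z)^\Gamma$ is finite, of bounded order $\tau$.

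Now $L|_G$ is a torsion line bundle which is invariant under monodromy. So $\tau L$ is trivial on the general fibre, and is the class of a vertical divisor. Hence $m\le\tau\mu$. Writing $e\Theta$ for the class of $H|_G$, we obtain from Lemma 2.2 that
$$e^2\Theta^2=H^2\cdot G=m\,(H^2\cdot L)\le 1440\,\tau\,e\,\Theta^2\,(H^2\cdot L).$$
As $H$ and $L$ are known, this bounds $e$, and hence also $m$.

It remains to bound $k$. The $m_i$ are distinct. Indeed, if $m_1=m_2$, then $S_1-S_2$ is the divisor of a rational function. This function is constant on the general fibre, so its divisor is a combination of whole fibres, which is absurd. Since each $m_i$ divides $m$, there are at most $m$ multiple fibres. The effective canonical divisor is vertical, and it contains no whole fibre because $h^0(K)=1$. It is therefore $\sum a_iS_i$ with $0\le a_i<m_i$, and $k=m\sum a_i/m_i\le m^2$.
\end{proof}

\section{Proof of the theorems for case (1)}

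We first complete the case of Kodaira dimension one. The idea of bounding a nef threshold in terms of a fraction of itself comes from Viehweg's positivity arguments \cite{Vie}.

\begin{prop}
The threefolds $X$ with $K$ nef and $\kappa(X)=1$ form a bounded family.
\end{prop}

\begin{proof}
By Proposition 2.3, the classes $G$ and $K=(k/m)G$ are known. Put $N=4H$. The nef cone is spanned by $G$ and $N+t_0G$ for some real number $t_0$. By (A), it is enough to bound $t_0$ from above.

Applying (B) to $H+jG$ for $j\gg0$, we see that $K+N$ is $f$-free. Its higher direct images vanish. So $\calE=f_*\O_X(K+N)$ is a non-zero vector bundle on $\P^1$ with bounded Euler characteristic, and a bounded twist of $\calE$ has a non-zero section. This gives an effective divisor $D\equiv N+aG$, with $a$ a bounded rational number.

On a general fibre $G$, the divisor $(K+N)|_G$ is free and ample. Through any point of $G$ there is therefore a member of its linear system having no component in common with $D|_G$. Hence all multiplicities of $D|_G$ are at most $\nu=N^2\cdot G$. Put $\lambda=1/(\nu+1)$. The divisor $\lambda D$ has multiplicity less than one at every point of a general fibre, so its multiplier ideal $\mathcal J$ is trivial there (\cite{Laz}, Proposition 9.5.13).

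Let $b$ be the least integer greater than $\lambda a+(1-\lambda)t_0$. Then $N+bG-\lambda D$ is ample, and Nadel vanishing gives
$$H^1(X,\O_X(K+N+bG)\otimes\mathcal J)=0 .$$
The direct image of this sheaf thus has no first cohomology, and it is a subsheaf of full rank in $\calE(b)$. So $H^1(\P^1,\calE(b))=0$, and $\calE(b+1)$ is globally generated. It follows that $K+N+(b+1)G$ is free. Therefore
$$t_0\le b+1+k/m\le\lambda a+(1-\lambda)t_0+2+k/m,$$
and so $t_0\le a+(\nu+1)(2+k/m)$.
\end{proof}

\begin{lem}
If $K$ is nef and $\kappa(X)=2$, then $\chi\ne0$.
\end{lem}

\begin{proof}
Let $f:X\to S$ be the Iitaka fibration onto a normal surface, with general fibre $\Phi$. No prime divisor $E$ maps to a point. For otherwise $E\cdot\Phi=0$, so that $E$ is a positive multiple of $K$, whereas $K\cdot E\cdot A=0<K^2\cdot A$ for $A$ ample.

Suppose that $\chi=0$, so that $K\cdot c_2=0$. Let $C\subset S$ be a general very ample curve, and put $Y=f^{-1}(C)$. Then $Y\to C$ is a smooth relatively minimal elliptic surface. The class of $Y$ is proportional to $K$, and so its Euler number is
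$$c_2(X)\cdot Y+K\cdot Y^2+Y^3=0 .$$
By Kodaira's classification, its singular fibres are multiples of smooth elliptic curves, and have trivial local monodromy.

Consequently the local system with fibre $H^1(\Phi,\Z)$ extends over the complement of a finite set $\Sigma\subset S$. The set $f^{-1}(\Sigma)$ has codimension at least two in $X$, so its complement is simply connected. The pullback of the local system is therefore trivial. As the fibres are connected, the local system itself is trivial. The invariant cycle theorem now gives $b_1(X)\ge2$, a contradiction.
\end{proof}

\begin{thm}
The threefolds in case (1) form a bounded family.
\end{thm}

\begin{proof}
If $\kappa(X)=0$, then $K$ is trivial and $c_2=-p_1/2$. By Theorem 0.3 of \cite{Wil}, simply connected Calabi--Yau threefolds of Picard number two with given cubic form and linear form $c_2$ are bounded. If $\kappa(X)=3$, then $K^3$ is bounded by (C), and minimal models of general type of given dimension and bounded volume are bounded \cite{MST}. The case $\kappa(X)=1$ is Proposition 3.1.

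Suppose that $\kappa(X)=2$, and write $K=kL$ with $L$ primitive and $k>0$. By \eqref{eq:basic} and Lemma 3.2, the integer $k$ divides the non-zero integer $24\chi$. So $K$ is known. We have $K^2\equiv v\Phi$, where
$$v=\lim 2h^0(jK)/j^2,$$
the limit being taken over sufficiently divisible $j$. There is a universal integer $r$ such that $|rK|$ defines the Iitaka fibration birationally \cite{VZ}. Then $h^0(jrK)\ge j^2/2$, and so $v\ge1/r^2$.

Put $d=H\cdot\Phi$, a positive integer. As $vd=K^2\cdot H$, we see that $d$ is bounded and that $v$ takes finitely many values. By Riemann--Roch on the generic fibre, the Iitaka fibration has a rational multisection of degree at most $d$. Finally, $\Q$-factorial terminal minimal threefolds of Kodaira dimension two, with given $v$ and with a rational multisection of given degree, are bounded by a theorem of Filipazzi, Hacon and Svaldi \cite{FHS}.
\end{proof}

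\section{Proof of the theorems for case (2)}

Here we use the arithmetic of the cubic form, in the spirit of \cite{CT}. For $D\in\Lambda$, let $\Hess(D)$ be the determinant of the bilinear form $(u,v)\mapsto D\cdot u\cdot v$ on $\Lambda$. This is a quadratic form in $D$, determined by the cubic form. We denote its discriminant by $\Delta$, and we allow $\Delta$ to vanish.

\begin{thm}
The threefolds in case (2) form a bounded family.
\end{thm}

\begin{proof}
Let $g:X\to Y$ be the contraction, with exceptional surface $E$. In this proof, $H$ denotes the pullback of the ample generator $H_Y$ of $\Pic(Y)$. We write $K_Y\equiv kH_Y$. We first bound $k$ and the intersection numbers of $H$ and $E$.

(a) Suppose that $g(E)$ is a point. By \cite{Mori}, the variety $Y$ is terminal, and $g$ is the blow-up of the maximal ideal of this point, which pulls back to $\O_X(-E)$. Moreover $E^3\in\{1,2,4\}$ and $K=kH+aE$ with $a\in\{2,1,\frac12\}$. Since $H\cdot E\equiv0$, the form $\Hess(xH+yE)$ is a non-zero multiple of $xy$. So $H$ and $E$ span the two lines on which the Hessian vanishes. As $H$ is primitive and $1\le E^3\le4$, both classes are known. The second equation in \eqref{eq:basic} is then a cubic equation for $k$ with leading coefficient $H^3>0$, and so $k$ is bounded.

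(b) Otherwise $Y$ is smooth and $g$ is the blow-up of a smooth curve $C$. Its genus $\gamma$ is at most $b_3(X)/2$. The classes $H,E$ form a basis of $\Lambda$. With $d=H^3>0$ and $\delta=H_Y\cdot C>0$, we have
$$H^2\cdot E=0,\qquad H\cdot E^2=-\delta,\qquad E^3=k\delta+2-2\gamma .$$
Hence $\Hess(xH+yE)=-d\delta x^2+dE^3xy-\delta^2y^2$, and
\begin{equation}\label{eq:disc}
\Delta=d^2(k\delta+2-2\gamma)^2-4d\delta^3 .
\end{equation}

If $k<0$, then $d$ and $k$ are bounded because smooth Fano threefolds are bounded. If $k>0$, they are bounded by (C), since $\chi(\O_Y)=\chi$. If $k=0$ and $\Delta\ne0$, then $d$ divides $\Delta$. In each of these cases, \eqref{eq:disc} is one of finitely many cubic equations for $\delta$, and so $\delta$ is bounded.

Suppose that $k=0$ and $\Delta=0$. Then $E^3=2-2\gamma$ is bounded, and it is non-zero by \eqref{eq:disc}. The Hessian is non-zero with zero discriminant, so the cubic form is $\ell^2\ell'$ for independent integral linear forms $\ell,\ell'$. The Hessian is then a fixed multiple of $\ell^2$. Since $\ell(E)^2$ divides $E^3$, we see that $\delta^2=-\Hess(E)$ is bounded. Equation \eqref{eq:disc} now bounds $d$.

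In both (a) and (b), Koll\'ar's effective results (\cite{KolEff}, Theorem 1.1 and Lemma 1.2) give an integer $r$, depending only on the bound for $k$, such that $rH_Y$ is very ample. In (a), it follows that $rH-E$ is free. In (b), the smooth curve $C$ has degree $r\delta$ in this embedding, and so is cut out as a scheme by forms of that degree; thus $r^2\delta H-E$ is free. In either case, adding $H$ gives an ample class to which (A) applies.
\end{proof}

\section{Proof of the theorems for case (3)}

Let $g:X\to S$ be the conic bundle. The surface $S$ is simply connected with $b_2(S)=1$, and so $S=\P^2$ by Yau's theorem \cite{Yau}. Put $L=g^*\O(1)$. Since $K\cdot L^2=-2$, the class $L$ is primitive, and hence known.

Write $K=hH+kL$. The condition $K\cdot L^2=-2$ determines $h$. The second equation in \eqref{eq:basic} is then a quadratic equation for $k$ with leading coefficient $-6$. So $K$ is known.

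We shall use Maruyama's theorem that torsion-free sheaves on $\P^2$ with given Hilbert polynomial, and with an upper bound on the slopes of their subsheaves, form a bounded family (\cite{HL}, Theorem 3.3.7).

\begin{prop}
The threefolds in case (3) which are not $\P^1$-bundles form a bounded family. The others are projectivizations of rank two bundles on $\P^2$, with finitely many possibilities for the Chern classes.
\end{prop}

\begin{proof}
The rank three bundle $\calE=g_*\O_X(-K)$ has $\chi(\calE(j))=\chi(\O_X(-K+jL))$, so its Chern classes are bounded. The threefold $X$ is defined in $\P(\calE)$ by a generically non-degenerate quadratic form $q:{\rm Sym}^2\calE^\vee\to\O(s)$, where $s=3-c_1(\calE)$ by adjunction.

Suppose first that $g$ has no rational section, so that $q$ is anisotropic over the function field of $\P^2$. Then $q$ is generically non-degenerate on every subsheaf $W\subset\calE^\vee$. If $W$ has rank $w$, the determinant of $q|_W$ is a non-zero section of $\O(ws-2c_1(W))$. So $W$ has slope at most $s/2$, and the bundles $\calE$ are bounded. Thus $\calE(j)$ is globally generated for some bounded $j$. The class $-K+(j+1)L$ is then ample, and (A) applies.

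Suppose now that $g$ has a rational section. Its closure has degree one on the fibres. A line in a singular fibre would be numerically half a fibre, since the relative Picard number is one. So there are no singular fibres. Moreover $H\cdot L^2=1$, and $X=\P(V)$ with $V=g_*\O_X(H)$. The Chern classes of $V$ are determined by the polynomial $\chi(\O_X(H+jL))$.
\end{proof}

The deformations of unstable rank two bundles on $\P^2$ were studied by Str\o mme \cite{Str}. We give a direct proof of what we need, using Ferrand's doubling of a line \cite{Fer}.

\begin{lem}
The rank two bundles on $\P^2$ with given Chern classes $c_1,c_2$ fall into finitely many classes under chains of deformations.
\end{lem}

\begin{proof}
Let $\calV_a$ be the set of such bundles $V$ for which $a$ is the largest integer with $H^0(V(-a))\ne0$. Choose $a_0$ so that the integers
$$t=2a-c_1,\qquad l=c_2-ac_1+a^2$$
are positive for all $a\ge a_0$. The bundles with $a\le a_0$ are bounded. So it is enough to connect all the bundles with $a\ge a_0$.

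For such $a$, the members of $\calV_a$ are exactly the locally free extensions
$$0\to\O\to V(-a)\to I_Z(-t)\to0,$$
with $Z$ of length $l$. For every $Z$ of length $l$, the space ${\rm Ext}^1(I_Z(-t),\O)$ is dual to $H^1(I_Z(-t-3))$, and has dimension $l$. These spaces form a vector bundle over the smooth irreducible Hilbert scheme of points, locally carrying a universal extension. Local freeness is an open condition, and so any two members of $\calV_a$ are connected by deformations.

We now connect $\calV_a$ to $\calV_{a+1}$. Let $x,y,z$ be coordinates on $\P^2$, let $u$ be a coordinate on $\A^1$, and put $j=t+1$. In $\P^2\times\A^1$, let $R$ be the line $x=u=0$, and let $R'$ be the double structure on $R$ with ideal
$$(x^2,\ xu,\ u^2,\ xy^j-uz^{j+1}).$$
This is a local complete intersection, and the ideal of $R$ in $R'$ is $\O_R(j)$. The conormal bundle of $R'$, restricted to $R$, is an extension of $\O_R(-j-1)$ by $\O_R(2j)$, and so has degree $t$. Since $H^1(\O_R(j))=0$, a line bundle on $R'$ is determined by its restriction to $R$. Thus the normal bundle of $R'$ has determinant $\O_{R'}(-t)$.

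Choose a set $Z$ of $l$ distinct points off the line $x=0$. The normal bundle of the disjoint union $T=R'\sqcup(Z\times\A^1)$ also has determinant $\O_T(-t)$, and $H^2(\P^2\times\A^1,\O(t))=0$. The Serre construction therefore gives a rank two bundle $\mathcal W$ on $\P^2\times\A^1$, with determinant $\O(-t)$ and a section whose zero scheme is $T$.

For $u\ne0$ we have $\mathcal W_u(a)\in\calV_a$. For $u=0$, the section is $x$ times a section of $\mathcal W_0(-1)$ with finite zero scheme. Hence $\mathcal W_0(a)\in\calV_{a+1}$.
\end{proof}

Proposition 5.1 and Lemma 5.2 prove Theorems 0.1 and 0.3 in case (3).

\section{Proof of the theorems for case (4)}

Let $g:X\to\P^1$ be the del Pezzo fibration, with general fibre $G$ of degree $d=K^2\cdot G$. By \cite{Mori}, Theorem 3.5, there are three possibilities. Either $d\le6$, or $d=9$ and $X$ is a $\P^2$-bundle, or $d=8$ and $X$ is a family of reduced irreducible quadrics in a $\P^3$-bundle.

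Write $G=mL$ with $L$ primitive. Then $m$ divides $d$, and so $G$ is known. If $K=hH+kL$, then $h^2(H^2\cdot G)=d$, which bounds $h$. We have $p_1\cdot G=d-2(12-d)$. The second equation in \eqref{eq:basic} is therefore linear in $k$, with coefficient $(3d-p_1\cdot G)/m=24/m$. So $K$ is known.

For $r\ge1$, put $\calE_r=g_*\O_X(-rK)$. The higher direct images vanish, so for each $r$ the rank and degree of $\calE_r$ are bounded. By (B), the divisor $-rK$ is $g$-free for $r\ge3$.

For $d\le6$ we shall bound the splitting type of some $\calE_r$, by a strict form of the argument of Cornalba and Harris \cite{CH}. Fix a splitting $\calE_r=\bigoplus_{i=1}^n\O(a_i)$. Suppose that ${\rm Sym}^j\calE_r\to\calE_{jr}$ is generically surjective, and let $N$ be the rank of $\calE_{jr}$. We obtain a non-zero map
$$\sigma:\textstyle\bigwedge^N{\rm Sym}^j\calE_r\to\det\calE_{jr}.$$
Its value $\sigma_\eta$ at the generic point of $\P^1$ represents the $j$th Hilbert point of the generic fibre $X_\eta$. We call the pair $(r,j)$ \emph{good} for $X$ if the vector $\sigma_\eta$ has no limit under any non-trivial one-parameter subgroup of the diagonal torus in ${\rm SL}(n)$.

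\begin{lem}
There is a finite set of pairs $(r,j)$, all with $r\ge3$, such that one of them is good for $X$ whenever $d\le5$. If $d=6$, then $(1,2)$ is good for $X$.
\end{lem}

\begin{proof}
A smooth del Pezzo surface of degree at most five has finite automorphism group and admits a K\"ahler--Einstein metric \cite{Tian}. By Donaldson's theorem \cite{Don}, its $r$-anticanonical embedding is Chow stable for $r\gg0$. Its $j$th Hilbert point is then stable for $j\gg0$ (see \cite{RT}). For given $(r,j)$, this last condition is open in families. These surfaces are parametrized by a scheme of finite type, so finitely many pairs suffice for all of them. A pair for which some smooth fibre of $g$ is stable makes $\sigma_\eta$ stable, and so is good.

Suppose that $d=6$. Over an algebraically closed field, the anticanonical model of the surface is defined in $\P^6$ by the nine quadrics
$$x_{i-1}x_{i+1}-yx_i,\qquad x_ix_{i+3}-y^2\qquad(i\in\Z/6).$$
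We claim that the wedge product of these quadrics, which also represents the second Hilbert point, has closed orbit under ${\rm SL}(7)$.

The automorphism group of the surface is the semidirect product of a two-dimensional torus with the symmetry group of the hexagon of lines. It has finite abelianization, so its inverse image in ${\rm SL}(7)$ fixes a tensor power of our vector. It acts irreducibly on the span of the $x_i$ and preserves the span of $y$. Its centralizer is therefore the one-dimensional torus which scales $y$ against the $x_i$. The wedge product has total degree $18$ in seven variables, and has terms of degree $0$ and of degree $6$ in $y$. As $0<18/7<6$, the centralizer acts on it with weights of both signs, and so has closed orbit. By Luna's criterion \cite{Luna}, a vector fixed by a reductive subgroup has closed orbit if its orbit under the centralizer is closed. This proves the claim.

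Suppose now that $\sigma_\eta$ has a limit under a non-trivial diagonal one-parameter subgroup. By the claim, the limit lies in the same geometric orbit. We obtain a smooth family of sextic del Pezzo surfaces over the affine line over $\C(t)$. Its fibre at $1$ is $X_\eta$, and its fibre $X_0$ at $0$ has a non-trivial action of the multiplicative group defined over $\C(t)$.

The cocharacters of the torus acting on $X_0$ span the plane of the hexagon. So the Galois group of $\C(t)$ fixes a non-zero vector in this plane, and acts either trivially or through a single reflection. The geometric Picard group is the quotient of the free group on the six lines by the character lattice. Its invariant part has rank four in the first case, and rank at least $3-1=2$ in the second. The Galois action is the same for $X_\eta$, because the affine line is geometrically simply connected. But $\Pic(X_\eta)$ has rank one, a contradiction.
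\end{proof}

\begin{thm}
The threefolds in case (4) with $d\le6$ form a bounded family.
\end{thm}

\begin{proof}
Take a good pair $(r,j)$ from Lemma 6.1, and put $a=(a_1,\dots,a_n)$. The bundle $\bigwedge^N{\rm Sym}^j\calE_r$ is a sum of line bundles $\O(\langle w,a\rangle)$, indexed by wedge products of monomials. The weights $w$ are vectors of non-negative integers in the hyperplane $\sum w_i=jN$. Let $\Sigma$ be the set of weights of the summands on which $\sigma$ is non-zero. Then
$$\langle w,a\rangle\le\deg\calE_{jr}\qquad\hbox{for all } w\in\Sigma .$$

Since the pair is good, the point $w_0=(jN/n)(1,\dots,1)$ lies in the interior of the convex hull of $\Sigma$ in this hyperplane. There are only finitely many possible sets $\Sigma$, so the convex hull contains a ball about $w_0$ of some fixed radius $\epsilon>0$. Let $a'$ be the orthogonal projection of $a$ to the space of vectors with sum zero. We obtain
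$$\epsilon\,\|a'\|\le\max_{w\in\Sigma}\langle w-w_0,a\rangle\le\deg\calE_{jr}-\frac{jN}{n}\deg\calE_r .$$
The right-hand side is bounded, and so is $\sum a_i$. Hence all the $a_i$ are bounded.

If $d\le5$, we deduce that $\calE_r(b)$ is globally generated for some bounded $b$, where $r\ge3$. If $d=6$, the map ${\rm Sym}^3\calE_1\to\calE_3$ is generically surjective. So the summands of $\calE_3$ have degree at least $3\min a_i$, and the same conclusion holds with $r=3$. In both cases $-rK+bG$ is free. The class $-rK+(b+1)G$ is then ample, and (A) applies.
\end{proof}

For $d=8$, we write $X$ as the locus of isotropic lines for a symmetric form $q:{\rm Sym}^2U\to\O(s)$, where $U$ is a rank four bundle on $\P^1$. After twisting $U$, we may assume that $s\in\{0,1\}$. The form has corank at most one everywhere, and the smoothness of $X$ then says that $\det q$ has simple zeros. Conversely, any form whose determinant has simple zeros defines a smooth threefold. Comparing Euler numbers, we see that the number of zeros is
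\begin{equation}\label{eq:quadric}
4s-2\deg U=2+b_3(X)>0 .
\end{equation}

\begin{lem}
If the largest degree $a$ of a summand of $U$ is at least two, then $X$ has the same deformation type as a quadric fibration with the same $s$, the same determinant and smaller $a$.
\end{lem}

\begin{proof}
The summand $\O(a)$ is isotropic, since $2a>s$. It defines a section of $g$, which avoids the singular points of the fibres because $X$ is smooth. So pairing with $\O(a)$ gives a surjection $U\to\O(s-a)$, with kernel $\O(a)^\perp$. Put
$$W=\O(a)^\perp/\O(a),\qquad U_0=\O(a)\oplus W\oplus\O(s-a),$$
and give $U_0$ the induced form.

Over each of the two standard affine charts of $\P^1$, a generator $e$ of $\O(a)$ may be completed to a hyperbolic pair $e,e'$. Hence $U$ is obtained from $U_0$ by regluing over the intersection of the charts, using an isometry which preserves the filtration and is the identity on the graded pieces. Conjugate this isometry by ${\rm diag}(u,1_W,u^{-1})$ and let $u$ tend to zero. This deforms $U$ to $U_0$ without changing the determinant.

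The form on $W$ also has this determinant, up to sign. By \eqref{eq:quadric} it is not a square, and so $W$ is anisotropic over $\C(t)$. Every summand $\O(b)$ of $W$ therefore has $2b\le s$, and so $b\le0$. In particular $H^1(W(-a))\ne0$. Represent a non-zero class by a map $e\mapsto w$, where $w$ is a section of $W$ over the intersection of the charts. Now reglue $U_0$ by the isometry
$$e\mapsto e+w-\tfrac12q(w,w)e',\qquad v\mapsto v-q(v,w)e'\quad(v\in W),\qquad e'\mapsto e'.$$
The resulting bundle $U_1$ deforms to $U_0$ on scaling $w$, again with constant determinant.

The bundle $U_1$ contains $\O(s-a)$, and the quotient is a non-split extension of $\O(a)$ by $W$. There are no non-zero maps from $\O(a)$ to $W$ or to $\O(s-a)$. Hence there are none from $\O(a)$ to $U_1$, and all summands of $U_1$ have degree less than $a$.
\end{proof}

\begin{thm}
The threefolds in case (4) with $d=8$ or $9$ have finitely many deformation types.
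\end{thm}

\begin{proof}
For $d=8$, repeated use of Lemma 6.3 reduces us to the case $a\le1$. By \eqref{eq:quadric} there are then finitely many possibilities for $U$. For each of them, the forms whose determinant has simple zeros make up a Zariski open set in a vector space.

For $d=9$, we have $X=\P(V)$ with $V$ of rank three on $\P^1$, and we may assume that $0\le\deg V\le2$. Every bundle on $\P^1$ deforms to the balanced bundle of the same rank and degree.
\end{proof}

\begin{rem}
Each of the three exceptions in Theorem 0.3 contains an unbounded set of threefolds of a single deformation type. Letting $a$ tend to infinity, we may take the projectivizations of the bundles in $\calV_a$, those of the bundles $\O(-a)\oplus\O\oplus\O(a)$, and the quadric fibrations given by $\O(a)\oplus W\oplus\O(s-a)$ for a fixed $W$ as above. In the last case we pass to a subsequence, using Theorem 6.4. In all three cases the dimension of the automorphism group tends to infinity with $a$.
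\end{rem}

Theorem 0.3 is now a consequence of Theorems 3.3, 4.1 and 6.2 and Proposition 5.1. Combining it with Proposition 5.1, Lemma 5.2 and Theorem 6.4 for the omitted threefolds, we obtain Theorem 0.1.

\end{document}
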